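# The logarithmic $p$-flux is not monotone on long ellipsoids: a short proof of Chen's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Chen proved that the $p$-Laplacian analogue of the Andrews–Clutterbuck two-point estimate holds on intervals and balls, but fails on convex domains in dimension $N\ge2$ when $p\ne2$. He used different constructions for $p<2$ and $p>2$. We give one short argument for all $p\neq2$, with a stronger conclusion: on every sufficiently long ellipsoid of revolution, the two-point quantity takes the wrong sign. We also give short proofs of Chen's sharp radial estimates and thin-cylinder asymptotics.

## 1. Introduction

Let $1<p<\infty$ and let $\Omega\subset\mathbb R^N$ be a bounded convex domain. Let $u>0$ be the first Dirichlet eigenfunction, so that $-\Delta_pu=\lambda(\Omega)u^{p-1}$. Put
$$
X_\Omega=|\nabla\log u|^{p-2}\nabla\log u,\qquad
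F_\Omega(x,y)=\Big\langle X_\Omega(y)-X_\Omega(x),\frac{y-x}{|y-x|}\Big\rangle\quad(x\ne y).
$$
On the ball $B_R\subset\mathbb R^N$, which is an interval if $N=1$, write $X_{B_R}(x)=-Q_{N,R}(|x|)\,x/|x|$. The estimate in question is
$$
F_\Omega(x,y)\le-2Q_{1,R}\big(|x-y|/2\big),\qquad 2R=\operatorname{diam}\Omega. \tag{AC}
$$
Its right side is negative.

### Previous results

For $p=2$, (AC) is due to Andrews and Clutterbuck [2]. For general $p$, Sakaguchi [8] proved that $u$ is log-concave. The main theorem of Chen [3] is the following.

> *Estimate (AC) holds on intervals and balls for every $p>1$. For every $N\ge2$ and $p\ne2$, it fails on some bounded convex domain in $\mathbb R^N$.*

For $p<2$, he shows that for each small $r$ there are smooth uniformly convex domains $\Omega_k$ of prescribed diameter, and points with $|x_k-y_k|=2r$, such that $F_{\Omega_k}(x_k,y_k)\to0$ [3, Theorem 1.4]. That proof uses Hopf's lemma, boundary Schauder estimates at a flat face, and approximation of domains.

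For $p>2$, he computes second-order asymptotics on thin cylinders and then uses log-concavity [3, Theorems 1.5 and 1.6]. I know of no other proof in either range.

### What is new

**Theorem A.** *Let $N\ge2$ and $p\ne2$. For every sufficiently large $L$, the ellipsoid*
$$
E_L=\{(x_1,x')\in\mathbb R\times\mathbb R^{N-1}:\ x_1^2/L^2+|x'|^2<1\}
$$
*contains points $x,y$ with $F_{E_L}(x,y)>0$. Moreover, for every sufficiently small $r>0$, it contains a pair at distance $2r$ with $F_{E_L}>0$ and a pair at distance $2r$ with $F_{E_L}=0$.*

Thus (AC) fails for every $p\ne2$, even when its right side is replaced by $0$. A dilation gives $E_L$ any prescribed diameter and multiplies $F$ by a positive constant. So Theorem A contains [3, Theorem 1.4], with one domain in place of a sequence and an exact zero in place of a limit, and extends it to $p>2$.

The proof uses an elementary lemma on monotone vector fields, one test function, and the standard interior estimates. It needs no boundary regularity, log-concavity, eigenvalue asymptotics, or distinction between $p<2$ and $p>2$. It is a compactness argument and gives no explicit $L$.

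The positive half of Chen's theorem has the following sharp form [3, Theorems 1.1, 1.2 and Corollary 1.3].

**Theorem B.** *For $N\ge1$ and distinct $x,y\in B_R$,*
$$F_{B_R}(x,y)\le-2Q_{N,R}(|x-y|/2),$$
*with equality exactly when $y=-x$. If $N\ge2$, then $Q_{N,R}>Q_{1,R}$ on $(0,R)$ and $\lambda(B_R)>N\lambda((-R,R))$.*

Our proof replaces the third-order differential identity, endpoint expansions and contact-point analysis of [3] by a convexity observation and Rolle's theorem.

Theorems A and B prove the main theorem. Section 5, on which they do not depend, reproves the remaining theorems of [3], including the specific counterexample on thin cylinders.

## 2. Standard facts

The first eigenfunction is unique up to a constant factor [6], so it has all the symmetries of the domain. We also use the following interior estimate.

**(R)** *If $u>0$ solves $-\Delta_pu=\lambda u^{p-1}$ weakly in a ball of radius $2\delta$, with $0\le\lambda\le\Lambda$, then $\|\nabla\log u\|_{C^{0,\alpha}}\le C$ on the concentric ball of radius $\delta$. The constants $\alpha\in(0,1)$ and $C$ depend only on $N,p,\delta,\Lambda$.*

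Indeed, normalize $u$ to be $1$ at the centre. Harnack's inequality [10] bounds $u$ and $1/u$ on the ball of radius $3\delta/2$, and the interior $C^{1,\alpha}$ estimate [5, 9] then applies.

For a $C^1$ function $w$, write $V[w]=|\nabla w|^{p-2}\nabla w$. A vector field $V$ is *monotone* if $\langle V(y)-V(x),y-x\rangle\ge0$ for all $x,y$. When $w=-\log u$ we have $V[w]=-X_\Omega$, so $V[w]$ is monotone exactly when $F_\Omega\le0$. Testing the equation with $\zeta u^{1-p}$, where $\zeta\in C_c^\infty(\Omega)$, gives
$$
\operatorname{div}V[w]=\lambda(\Omega)+(p-1)|\nabla w|^p \tag{1}
$$
in the sense of distributions.

## 3. Proof of Theorem A

**Lemma.** *Let $p\ne2$, let $T=\{(x_1,x'):|x'|<\delta\}$, and let $w\in C^1(T)$. Suppose that $V=V[w]$ is monotone, and that $\nabla w=be_1$ on the axis $\mathbb Re_1$ for a constant $b>0$. Then $\nabla w\equiv be_1$ in $T$.*

*Proof.* Fix $x\in T$. The expression $\langle V(x)-b^{p-1}e_1,\,x-se_1\rangle$ is affine in $s$ and nonnegative for all $s\in\mathbb R$. Its slope must vanish, so
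$$V_1\equiv b^{p-1}. \tag{2}$$
For $\xi\perp e_1$, $s\in\mathbb R$ and small $\tau$, monotonicity and (2) give
$$\tau\,\langle V(x+se_1+\tau\xi)-V(x),\xi\rangle\ge0 .$$
Divide by $|\tau|$ and let $\tau\to0$ from both sides. Together with (2), this shows that $V(x+se_1)=V(x)$.

Since $V$ determines $\nabla w$, the difference $w(x+se_1)-w(x)$ does not depend on $x$. It equals $bs$ on the axis, so $\partial_1w\equiv b$. Now (2) reads $|\nabla w|^{p-2}=b^{p-2}$. As $p\ne2$, we get $|\nabla w|=b=\partial_1w$. ∎

Suppose that the first assertion of Theorem A fails for a sequence $L\to\infty$, with $L\ge1$. Let $u_L$ be the eigenfunction on $E_L$ with $u_L(0)=1$, and let $w_L=-\log u_L$. Then each $V[w_L]$ is monotone. We shall apply the lemma to a limit of translates of $w_L$. Constants below do not depend on $L$.

**Step 1: the slope along the axis.** By convexity,
$$B_{1-\sigma}(\sigma Le_1)\subset E_L\qquad(0\le\sigma<1). \tag{3}$$
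In particular, $\lambda(E_L)\le\Lambda:=\lambda(B_1)$. By symmetry,
$$\nabla w_L(\sigma Le_1)=b_L(\sigma)e_1,\qquad b_L(0)=0,$$
for a scalar function $b_L$. Monotonicity shows that $b_L$ is nondecreasing. It also gives $\langle\nabla w_L(x),x\rangle\ge0$, whence $u_L\le1$.

By (R) and (3), the $b_L$ are uniformly bounded on compact subsets of $[0,1)$. By Helly's selection theorem, a subsequence converges pointwise to a finite nondecreasing function $b$.

**Step 2: the limiting slope is positive near the tip.** We use an exponential weight in the manner of Agmon [1]. Write $u=u_L$ and $\eta=e^{x_1/2}$, and test the equation with $\eta u$:
$$
\int\eta|\nabla u|^p\le\Lambda\int\eta u^p+\frac12\int\eta\,u|\nabla u|^{p-1}.
$$
Since $u|\nabla u|^{p-1}\le u^p+|\nabla u|^p$, it follows that
$$\int\eta|\nabla u|^p\le(2\Lambda+1)\int\eta u^p.$$

Fix $\theta\in(0,1)$ so close to $1$ that $d=2\sqrt{1-\theta^2}$ satisfies $(2\Lambda+1)d^p\le\frac12$. In the region $x_1>\theta L$, the chords of $E_L$ parallel to $e_N$ have length at most $d$, and $\eta$ is constant on each of them. The one-dimensional Poincaré inequality on these chords gives
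$$
\int_{x_1>\theta L}\eta u^p\le d^p\int\eta|\nabla u|^p\le\frac12\int\eta u^p .
$$
Since $u\le1$ and $|E_L|=L|B_1|$, we obtain
$$
\int\eta u^p\le2\int_{x_1\le\theta L}\eta u^p\le CLe^{\theta L/2}. \tag{4}
$$

Fix a continuity point $\sigma\in(\theta,1)$ of $b$, and put $P_L=\sigma Le_1$ and $\delta=(1-\sigma)/4$. By (R) and (3), $u\ge c\,u(P_L)$ on $B_\delta(P_L)$ for some $c>0$. Hence (4) gives $e^{\sigma L/2}u(P_L)^p\le CLe^{\theta L/2}$, that is,
$$
\frac{(\sigma-\theta)L}{2}-\log(CL)\le p\,w_L(P_L)=pL\int_0^\sigma b_L\le pL\,b_L(\sigma).
$$
Dividing by $L$ and passing to the limit, we find $b(\sigma)>0$.

**Step 3: the contradiction.** For each $s\in\mathbb R$, (3) shows that $B_{2\delta}(P_L+se_1)\subset E_L$ for large $L$. By (R) and the Arzelà–Ascoli theorem, a subsequence of
$$w_L(P_L+\cdot)-w_L(P_L)$$
converges in $C^1_{\rm loc}$ on the tube $T=\{|x'|<\delta\}$ to a function $w$. The field $V[w]$ is monotone. Since each $b_L$ is nondecreasing and $b$ is continuous at $\sigma$,
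$$\nabla w(se_1)=\lim_{L\to\infty} b_L(\sigma+s/L)\,e_1=b(\sigma)e_1\qquad(s\in\mathbb R).$$
By the lemma, $\nabla w\equiv b(\sigma)e_1$. Passing to the limit in (1) now gives
$$0=\operatorname{div}V[w]\ge(p-1)b(\sigma)^p>0,$$
a contradiction. This proves the first assertion.

**Step 4: prescribing the distance.** Fix a large $L$ and write $F=F_{E_L}$. We have shown that $F$ takes a positive value. It also takes a negative value. Indeed, $u_L$ vanishes on the boundary, so $\langle\nabla u_L(y),y\rangle<0$ for some $y$, and then $F(0,y)<0$.

Given $x\ne y$, put $x_j=x+2rj\frac{y-x}{|y-x|}$ and $n=\lfloor|y-x|/(2r)\rfloor$. Then
$$\sum_{j=1}^nF(x_{j-1},x_j)=F(x,x_n)\longrightarrow F(x,y)\qquad(r\to0).$$
So, for all small $r$, the function $F$ takes both signs on the set of pairs at distance $2r$. This set is connected when $r<1$: translate the midpoint of a pair to the origin, then rotate. Hence $F$ also vanishes somewhere on it. ∎

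## 4. Proof of Theorem B

Write $u(x)=U(|x|)$, $Q=Q_{N,R}$, $\lambda=\lambda(B_R)$ and $q=p/(p-1)$. The radial equation is
$$-r^{N-1}|U'|^{p-2}U'=\lambda\int_0^rt^{N-1}U^{p-1}\,dt.$$
It shows that $Q$ is positive and $C^1$ on $(0,R)$, with $Q(0+)=0$ and $Q(R-)=\infty$. With $m(r)=Q(r)/r$, equation (1) becomes
$$Q'+(N-1)m=\lambda+(p-1)Q^q. \tag{5}$$
Multiplying by $r^{N-1}$ and integrating, we get
$$
m(r)=\frac\lambda N+(p-1)\int_0^1s^{N-1}\big(rs\,m(rs)\big)^q\,ds=:(\mathcal Tm)(r). \tag{6}
$$
In particular, $m$ extends continuously with $m(0)=\lambda/N$.

**The function $m$ is convex and strictly increasing.** The map $\mathcal T$ preserves the order of nonnegative functions. It also preserves the class of nonnegative, nondecreasing, convex functions, since this class is closed under products and $q$-th powers. So the iterates $m_k=\mathcal T^k0$ lie in this class, and $m_k\le m$.

Put $Q_k=rm_k$. On each interval $[0,R']$ with $R'<R$,
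$$
0\le(Q-Q_{k+1})(r)=(p-1)\int_0^r(t/r)^{N-1}(Q^q-Q_k^q)\,dt\le C\int_0^r(Q-Q_k)\,dt.
$$
Hence $Q-Q_k=O((CR')^k/k!)\to0$, and $m$ is convex and nondecreasing. By (6), it is then strictly increasing.

**The two-point estimate.** We have $X_{B_R}(x)=-m(|x|)x$. Put $a=|x|$, $c=|y|$ and $d=|x-y|\le a+c$. Expanding the inner product gives
$$
-\frac{F_{B_R}(x,y)}d=\frac{m(a)+m(c)}2+\frac{(m(c)-m(a))(c^2-a^2)}{2d^2}
\ \ge\ m\Big(\frac{a+c}2\Big)\ \ge\ m\Big(\frac d2\Big).
$$
This is the required estimate, since $d\,m(d/2)=2Q(d/2)$. Equality holds exactly when $a=c$ and $d=a+c$, that is, when $y=-x$.

**Comparison with the interval.** Let $N\ge2$ and $\lambda_I=\lambda((-R,R))$. By (5) in dimension one, $Q_{1,R}$ is an increasing bijection $[0,R)\to[0,\infty)$ with derivative $\lambda_I+(p-1)Q_{1,R}^q$. Make the Prüfer-type substitution
$$\psi(r)=Q_{1,R}^{-1}(Q(r))-r.$$
Then $\psi(0)=\psi(R-)=0$, and (5) gives
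$$
\psi'=\frac{\lambda-\lambda_I-(N-1)m}{\lambda_I+(p-1)Q^q}.
$$
The numerator is strictly decreasing, and by Rolle's theorem it vanishes in $(0,R)$. Thus $\psi$ first increases and then decreases, both strictly. So $\psi>0$, which means $Q>Q_{1,R}$. The numerator is also positive at $r=0$, where it equals $\lambda/N-\lambda_I$. ∎

This completes the proof of the main theorem.

## 5. The remaining theorems of [3]

### 5.1. Thin cylinders

Let $p>2$ and $N\ge2$, and let $D\subset\mathbb R^{N-1}$ be a bounded convex domain. Put $J=(-1,1)$ and $\Omega_\varepsilon=D\times(-\varepsilon,\varepsilon)$. We use the following notation:

- $u_\varepsilon>0$ is the first $p$-eigenfunction of $\Omega_\varepsilon$.
- $\varphi>0$ is the first $p$-eigenfunction of $J$, with $\int_J\varphi^p=1$.
- $\rho=|\varphi'|^{p-2}\varphi^2$ and $A_p=\int_J\rho$.
- $G>0$ is the first Dirichlet eigenfunction of the Laplacian on $D$, with eigenvalue $\mu$ and $\int_DG^2=1$.

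**Theorem C** ([3, Theorems 1.5 and 1.6]). *For every $x_0\in D$, as $\varepsilon\to0$,*
$$
\varepsilon^p\lambda(\Omega_\varepsilon)=\lambda(J)+\frac{2A_p}p\mu\,\varepsilon^2+o(\varepsilon^2),\qquad
\frac{u_\varepsilon(x,\varepsilon z)}{u_\varepsilon(x_0,0)}\to\frac{\varphi(z)}{\varphi(0)}\Big(\frac{G(x)}{G(x_0)}\Big)^{2/p},
$$
*the latter locally uniformly in $D\times J$. Let $x_D$ be a maximum point of $G$ and let $e\in\mathbb R^{N-1}$ be a unit vector. For each sufficiently small $t>0$, (AC) fails on $\Omega_\varepsilon$ at the points $(x_D,0)$ and $(x_D+te,0)$ for all sufficiently small $\varepsilon$.*

We keep Chen's Picone-type substitution $H=(v/\varphi)^{p/2}$ and his use of log-concavity. One tangent-line inequality, equivalent to the quadratic remainder bound used in [4], replaces his two coercivity estimates. No regularization or weighted Poincaré inequality is needed.

Two classical facts are used only in this subsection.

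**(L)** *The first $p$-eigenfunction of a bounded convex domain is log-concave.* This is [8] for smooth domains. In general, exhaust the domain by smooth convex ones. Their normalized eigenfunctions form a minimizing sequence, so they converge in $L^p$ to the first eigenfunction.

**(G)** *If differentiable concave functions on an open convex set converge on a dense subset to a $C^1$ function, then they and their gradients converge locally uniformly* [7, Theorems 10.8 and 25.7].

*Proof of Theorem C.* Put $\nabla_\varepsilon=(\varepsilon\nabla_x,\partial_z)$. Let $v=v_\varepsilon$ be the positive multiple of $u_\varepsilon(x,\varepsilon z)$ with $\int_{D\times J}v^p=1$. It is even in $z$ and minimizes $\int|\nabla_\varepsilon v|^p/\int|v|^p$ over $W_0^{1,p}(D\times J)$. Write the minimum as
$$\varepsilon^p\lambda(\Omega_\varepsilon)=\lambda(J)+\tfrac2p\,\varepsilon^2\kappa_\varepsilon.$$

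**Upper bound.** For small $\tau>0$, the function $f=(G^{2/p}-\tau)_+$ is Lipschitz with compact support in $D$, and $f^{p-2}|\nabla f|^2\le\frac4{p^2}|\nabla G|^2$. Since $s\mapsto s^{p/2}$ is $C^1$ on $[0,\infty)$,
$$
\int|\nabla_\varepsilon(f\varphi)|^p=\lambda(J)\int_Df^p+\frac p2A_p\varepsilon^2\int_Df^{p-2}|\nabla f|^2+o(\varepsilon^2).
$$
Letting $\varepsilon\to0$ and then $\tau\to0$ gives $\limsup\kappa_\varepsilon\le A_p\mu$.

**Lower bound.** Put $h=v/\varphi$ and $H=H_\varepsilon=h^{p/2}$. Then
$$|\nabla_\varepsilon v|^2=(\varphi'h)^2+2\varphi\varphi'h\,\partial_zh+\varphi^2|\nabla_\varepsilon h|^2.$$
Bound the convex function $s^{p/2}$ below by its tangent line at $s=(\varphi'h)^2$, and then use the equation for $\varphi$:
$$
\begin{aligned}
|\nabla_\varepsilon v|^p&\ge|\varphi'|^ph^p+|\varphi'|^{p-2}\varphi'\varphi\,\partial_z(h^p)+\tfrac p2\rho\,h^{p-2}|\nabla_\varepsilon h|^2\\
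&=\lambda(J)v^p+\partial_z\big(|\varphi'|^{p-2}\varphi'\varphi h^p\big)+\tfrac2p\rho\,|\nabla_\varepsilon H|^2.
\end{aligned} \tag{7}
$$
For almost every $x$, Hölder's inequality gives
$$v(x,z)^p\le(1-|z|)^{p-1}\int_{|z|}^1|\partial_zv(x,s)|^p\,ds. \tag{8}$$
Also $\varphi(z)\ge\varphi(0)(1-|z|)$ by concavity. Hence $\varphi h^p=v^p/\varphi^{p-1}\to0$ as $|z|\to1$. Integrating (7), first in $z$ and then in $x$, therefore gives
$$
\int_{D\times J}\rho\,\big(|\nabla_xH_\varepsilon|^2+\varepsilon^{-2}|\partial_zH_\varepsilon|^2\big)\le\kappa_\varepsilon. \tag{9}
$$

**The limit.** The weight $\rho$ has a positive lower bound on each compact interval $K\subset J\setminus\{0\}$. Also $H_\varepsilon(\cdot,z)\in W_0^{1,2}(D)$ for almost every $z$. By (9) and Poincaré's inequality in $D$, the functions $H_\varepsilon$ are bounded in $W^{1,2}(D\times K)$.

Thus every sequence $\varepsilon\to0$ has a subsequence along which $H_\varepsilon$ converges almost everywhere, weakly in each $W^{1,2}(D\times K)$, and strongly in each $L^2(D\times K)$. By (9) and evenness, the limit is a function $g\ge0$ of $x$ alone, and $g\in W_0^{1,2}(D)$. Lower semicontinuity gives
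$$A_p\int_D|\nabla g|^2\le\liminf\kappa_\varepsilon\le\limsup\kappa_\varepsilon\le A_p\mu. \tag{10}$$

By (8), the functions $z\mapsto\int_Dv_\varepsilon(x,z)^p\,dx$ are uniformly bounded. They converge to $\varphi^p\int_Dg^2$ in each $L^1(K)$, hence in $L^1(J)$. So $\int_Dg^2=1$.

Now (10) forces $g=G$ and $\kappa_\varepsilon\to A_p\mu$. Thus $v_\varepsilon\to\varphi G^{2/p}$ almost everywhere, and (L) and (G) give
$$\log v_\varepsilon\to\log\varphi+\tfrac2p\log G\quad\text{in }C^1_{\rm loc}(D\times J). \tag{11}$$
The limits do not depend on the subsequence, so both asymptotic formulas follow.

**Failure of (AC).** By evenness and (11),
$$\nabla\log u_\varepsilon(x,0)\to\big(\tfrac2p\nabla\log G(x),0\big).$$
This limit is smooth and vanishes at $x_D$. Hence, at the two given points, $F_{\Omega_\varepsilon}$ converges to a number of absolute value at most $Ct^{p-1}$.

Let $2R_\varepsilon=\operatorname{diam}\Omega_\varepsilon$. By (5) in dimension one,
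$$2Q_{1,R_\varepsilon}(t/2)\ge\lambda((-R_\varepsilon,R_\varepsilon))\,t\ge ct\qquad(\varepsilon\le1),$$
where $c>0$ depends only on $p$ and $D$. Since $p>2$, we have $Ct^{p-1}<ct$ for all small $t>0$. This proves the last assertion. ∎

### 5.2. The pointwise statement

Finally, [3, Theorem 1.9] states the following for $N\ge2$ and $w\in C^2$.

*At a point where $\nabla w\ne0$, positive semidefiniteness of the symmetric part of $DV[w]$ implies $D^2w\ge0$. The converse holds for all $w$ if and only if $p=2$.*

*Proof.* Put $\nu=\nabla w/|\nabla w|$. Then $DV[w]=P\,D^2w$, where
$$P=|\nabla w|^{p-2}\big(I+(p-2)\nu\otimes\nu\big)$$
is positive definite. If $D^2w\,\xi=\beta\xi$ with $\xi\ne0$, the hypothesis gives $\beta\langle P\xi,\xi\rangle\ge0$, so $\beta\ge0$.

For $p=2$ the converse is trivial. For $p\ne2$, take the convex function $w=x_1+x_2^2/2$, which has no critical points. By the lemma of Section 3, $V[w]$ is not monotone. So the symmetric part of $DV[w]$ fails to be positive semidefinite somewhere. ∎
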